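\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\dunderline[1]{\underline{\underline{#1}}}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Fr{Fr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmp}[thm]{\dunderline{Theorem}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{The associative hull of the Fibonacci Lie algebra is not nil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider the associative algebras generated by the self-similar
  derivations of Petrogradsky, Shestakov and Zelmanov, and answer in the
  negative the question whether they are nil. We show that in every
  positive characteristic, and for every number of generators, they are
  not even Jacobson radical; that invertibility in them is governed by a
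  polynomial map on matrices, which in the smallest case produces the
  Fibonacci sequence of commutators; and that modulo a nilpotent ideal
  they are primitive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
There are two main ways of producing infinite, finitely generated objects
all of whose elements are periodic or nilpotent. One may list the
elements and impose a relation for each of them in turn, keeping enough
room for the object to remain infinite. One may also write down a few
generators by a recursive formula, and prove periodicity by induction
along the recursion. For groups, these are the methods of Golod and of
Grigorchuk respectively.

For associative algebras the first method has been very successful.
Lenagan and Smoktunowicz~\cite{LS} obtained with it infinite-dimensional
nil algebras of finite Gelfand-Kirillov dimension; see also~\cite{LSY},
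and~\cite{OAI} for a recent finitely presented nil algebra. The second
method has met with obstacles: the matrix algebras attached to the groups
of Gupta-Sidki and of Grigorchuk are not nil, by results of
Sidki~\cite{Sidki} and Bartholdi~\cite{Bar06}.

Another candidate comes from Lie algebras. Petrogradsky~\cite{Pet06} in
characteristic $2$, and Shestakov and Zelmanov~\cite{SZ} in all
characteristics $p>0$, found two derivations $v_1,v_2$ of a truncated
polynomial ring that generate an infinite-dimensional nil restricted Lie
algebra of polynomial growth. For $p=2$ it is called the \emph{Fibonacci
  Lie algebra}. The associative algebra $A$ generated by $v_1,v_2$, its
\emph{associative hull}, also has polynomial growth, of degree
$2\log2/\log\frac{1+\sqrt5}2\approx2.88$ if $p=2$. The question whether
$A$ is nil goes back to~\cite{PS,PSZ}; see also~\cite{Pet16}. If $p$ is
not of the form $k^2+k+1$, then all elements of $A$ that are homogeneous
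for its natural $\Z^2$-grading are nilpotent, and $A$ is the sum of two
locally nilpotent subalgebras~\cite{PS,PSZ}. If $p=k^2+k+1$, then
Bartholdi~\cite{Bar15} and Krylyuk~\cite{Kry} found a homogeneous element
that is not nilpotent. To our knowledge the question has remained open
for all other primes, and in particular for the Fibonacci algebra itself.

This paper shows that $A$ is never nil, and that neither are its
analogues on $m\ge2$ generators, for which see~\cite{Bar15}. The precise
statements are Theorems~\ref{thm:main} and~\ref{thm:explicit}.

The argument has a parallel in the study by Bartholdi and Reznykov~\cite{BR} of a
semigroup generated by a small Mealy machine. One generator of that
semigroup decomposes as $f=\langle s,f\rangle\zeta$, with $\zeta$ a
constant map. Because $\zeta$ has rank one, a single co\"ordinate of the
decomposition is multiplicative; it sends each Fibonacci word to the
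previous one, and the identity $g^6=g^4$ is proven by following a small
family of expressions down the recursion. The recursive part of the
generators of $A$ also has rank one. We use this to follow a single matrix
entry, not of a word, but of the geometric series $\sum X^k$. This gives a
polynomial self-map $\Psi$ of a finite-dimensional space, and $1-X$ is
invertible exactly if the corresponding orbit of $\Psi$ reaches $0$. In
contrast to~\cite{BR}, the descent need not end: $\Psi$ has orbits that
avoid $0$, provided that matrix coefficients are allowed.

The passage to $\Psi$ is a Schur complement, a tool familiar from the
spectral theory of self-similar groups~\cite{GN}. For $m=2$ we write down
the required orbits. In general they are supplied by a theorem of Borisov
and Sapir~\cite{BS} on polynomial maps over finite fields. We do not
decide whether some other algebra defined by a recursion of this kind
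can be nil.

\subsection{Plan}
Section~\ref{sec:main} introduces the algebras and states the results.
Section~\ref{sec:definitions} collects the notions and the published
theorems that we use, and Section~\ref{sec:decomposition} studies the
recursion. The proofs of the \dunderline{underlined} statements are
postponed to Section~\ref{sec:proofs}.

\subsection{Notation}
Throughout, $K$ is a field of characteristic $p>0$, and $m\ge2$ is an
integer. Operators act on the left. Algebras need not have a unit, and
$S^\sharp=K\oplus S$ is the algebra $S$ with a unit adjoined. We write
$M_N(S)$ for the $N\times N$ matrices over $S$, and $E_{ij}$ for the
matrix units. The coefficient of $y^k$ in a polynomial $h$ is written
$[y^k]h$. The naturals $\N$ contain $0$.

\section{Main results}\label{sec:main}
Consider the ring $R=K[t_i:i\ge2-m]/(t_i^p)$, with partial derivatives
$\partial_i$, and its derivations
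\[
v_n=\partial_n+t_{n-m+1}^{p-1}v_{n+1}
=\sum_{k\ge0}(t_{n-m+1}\cdots t_{n-m+k})^{p-1}\partial_{n+k}\qquad(n\ge1).
\]
Let $A$ be the associative algebra, without unit, generated by
$v_1,\dots,v_m$. For $m=2$ this is the algebra of~\cite{Pet06,SZ,PS,PSZ}.

The variables $t_i$ with $i\le0$ are never differentiated. Setting them
to $0$, we get an action of $A$ on $V=K[t_i:i\ge1]/(t_i^p)$, in which
$v_1,\dots,v_m$ become
\begin{equation}\label{eq:gens}
  d_1=\partial_1,\quad\dots,\quad d_{m-1}=\partial_{m-1},\quad
  v=\sum_{k\ge0}(t_1\cdots t_k)^{p-1}\partial_{m+k}.
\end{equation}
We denote by $B\subset\End(V)$ the algebra generated by these operators.
It is a quotient of $A$.

\subsection{Non-nilpotent elements}
\begin{thmp}\label{thm:main}
  For all $K$ and all $m\ge2$, the algebras $A$ and $B$ are not Jacobson
  radical. In particular, they are not nil.
\end{thmp}

With two generators, a sum of two monomials already suffices:
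\begin{thmp}\label{thm:explicit}
  Let $m=2$. The following element of $A$ is not nilpotent:
  \[
  v_2^2+(v_1v_2)^2\quad\text{if }p=2,\qquad\qquad
  (v_1+v_1^{p-2})v_2\quad\text{if $p$ is odd}.
  \]
\end{thmp}

\begin{cor}
  Let $L$ be the restricted Lie algebra generated by $v_1,\dots,v_m$.
  The augmentation ideal of the restricted enveloping algebra of $L$ is
  not Jacobson radical.
\end{cor}
\begin{proof}
  It has $A$ as a quotient.
\end{proof}

\subsection{Units} Set $\Lambda=K[x_1,\dots,x_{m-1}]/(x_i^p)$, and let
$C$ be any unital $K$-algebra, for example a matrix algebra. For $g\in
C\otimes\Lambda$ we write $g(d)=g(d_1,\dots,d_{m-1})\in C\otimes
B^\sharp$. Define a self-map $\Psi$ of $C\otimes\Lambda$ by
\begin{equation}\label{eq:Psi}
  \Psi g=-\sum_{j=0}^{p-1}x_{m-1}^j\;[y^{p-1}]\,
  g(y,x_1,\dots,x_{m-2})^{j+1}.
\end{equation}
It commutes with homomorphisms of the coefficient algebra $C$.

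\begin{thmp}\label{thm:units}
  The element $1-g(d)v$ is invertible in $C\otimes B^\sharp$ if and only
  if $\Psi^ng=0$ for some $n\in\N$.
\end{thmp}

For $p=m=2$, writing $x=x_1$, formula~\eqref{eq:Psi} reads
\begin{equation}\label{eq:fibonacci}
  \Psi(a+bx)=b+[a,b]x.
\end{equation}
Thus $1-av-bd_1v$ is invertible exactly if the sequence given by $f_1=a$,
$f_2=b$ and $f_n=[f_{n-2},f_{n-1}]$ is eventually zero. These are the
Fibonacci words of~\cite{BR}, with the product replaced by the commutator.

\begin{cor}
  If $K$ is finite, there is an algorithm that decides, given $X\in
  M_N(B)$, whether $1-X$ is invertible.
\end{cor}
\begin{proof}
  The matrix $1-X'-PQ$ is invertible if and only if
  $\left(\begin{smallmatrix}1-X'&-P\\-Q&1\end{smallmatrix}\right)$ is.
  Applying this repeatedly, we may assume
  $X=\sum\alpha_id_i+\beta v$ for matrices $\alpha_i,\beta$ over $K$. The
  $d_i$ commute and are nilpotent, so $1-\sum\alpha_id_i$ is invertible,
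  and Theorem~\ref{thm:units} applies with
  $g=(1-\sum\alpha_ix_i)^{-1}\beta$. The orbit of $g$ lies in a finite
  set.
\end{proof}

\subsection{The ideal structure}
\begin{thmp}\label{thm:ideals}
  The algebra $B$ is primitive, and each of its non-zero ideals contains
  a power of $B$. The Jacobson radical of $A$ is the kernel of $A\to B$,
  and is nilpotent.
\end{thmp}

Combining this with~\cite{PS}, we see that for $p=m=2$ the algebra $B$ is
a primitive, just infinite algebra of polynomial growth which is the sum
of two locally nilpotent subalgebras.

\section{Definitions}\label{sec:definitions}
\subsection{Radicals}\label{ss:radical}
An algebra $S$ is \emph{Jacobson radical}, or simply \emph{radical}, if
$1-s$ is invertible in $S^\sharp$ for every $s\in S$. We use the following
classical facts; see~\cite[Chapter~1]{Her}.
\begin{itemize}
\item Nil algebras are radical, and quotients of radical algebras are
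  radical.
\item If $S$ is radical, then so is $M_N(S)$ for all $N$.
\item If $S$ is not radical, then it has a primitive quotient. A primitive
  algebra is non-zero and has zero Jacobson radical.
\end{itemize}

\subsection{Twisted group algebras}\label{ss:twisted}
Given $q=(q_{ij})_{1\le i,j\le m}$, define for $a,b\in\N^m$ the monomial
\[\chi_q(a,b)=\prod_{i,j}q_{ij}^{a_ib_j}.\]
Suppose that the $q_{ij}$ are non-zero elements of a finite field $F$, and
set $r=\#F-1$. Then $\chi_q(a,b)$ depends only on $a,b$ modulo $r$, and is
multiplicative in each argument. We denote by $C_q$ the $F$-algebra with
basis $\{e^a:a\in(\Z/r)^m\}$ and multiplication
\[e^ae^b=\chi_q(a,b)\,e^{a+b}.\]
It is a finite, associative, unital ring.

\subsection{Quasi-fixed points}
Let $\Theta$ be a polynomial self-map of $\overline\F_p^{\,n}$ with
coefficients in $\F_p$, and let $\Fr$ raise all co\"ordinates to the $p$th
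power. A point $\xi$ is \emph{quasi-fixed} if $\Theta(\xi)=\Fr^s(\xi)$ for
some $s\ge1$. Since $\Theta$ commutes with $\Fr$, we then have
$\Theta^k(\xi)=\Fr^{sk}(\xi)$ for all $k$.

\begin{thm}[Borisov and Sapir, {\cite[Theorem~1.4]{BS}}]\label{thm:BS}
  The quasi-fixed points of $\Theta$ are Zariski dense in the closure of
  the image of $\Theta^n$. In particular, if $\Theta$ is dominant, then
  they are Zariski dense in $\overline\F_p^{\,n}$.
\end{thm}

Recall that $\Theta$ is dominant as soon as its Jacobian determinant is a
non-zero polynomial.

\section{The algebra $B$ and its decomposition}\label{sec:decomposition}
\subsection{Grading} By a \emph{word} we mean a product of the
generators~\eqref{eq:gens}.
\begin{lem}\label{lem:graded}
  The algebra $B$ is graded by the length of words.
\end{lem}
\begin{proof}
  Give $t_n$ the degree $\omega_n$, where $\omega_1=\dots=\omega_m=1$ and
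  $\omega_{m+k}=1+(p-1)(\omega_1+\dots+\omega_k)$. Each
  operator~\eqref{eq:gens} lowers degrees in $V$ by exactly $1$, so a word
  of length $\ell$ lowers them by $\ell$.
\end{proof}
In particular $1\notin B$, and we may view $B^\sharp$ inside $\End(V)$.

\subsection{Decomposition} Set $D=K[t]/(t^p)$, with derivation
$\partial=d/dt$. Renaming $t_1$ as $t$ and $t_{i+1}$ as $t_i$ identifies
$V$ with $D\otimes V$. This gives an isomorphism
$\psi:\End(V)\to\End(D)\otimes\End(V)$, under which
\begin{equation}\label{eq:decomposition}
  \psi(d_1)=\partial\otimes1,\quad
  \psi(d_i)=1\otimes d_{i-1}\;\;(i\ge2),\quad
  \psi(v)=1\otimes d_{m-1}+T\otimes v;
\end{equation}
here $T$ is multiplication by $t^{p-1}$. This is the form in which the
generators are given in~\cite{Bar15,Bar26}. Using the basis
$1,t,\dots,t^{p-1}$ of $D$, we get embeddings $\psi:B\to M_p(B^\sharp)$
and, by iteration, $\psi^n:B\to M_{p^n}(B^\sharp)$.

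The operator $T$ has rank one, and $T^2=0$. Define $\iota:V\to D\otimes V$
by $\iota(u)=t^{p-1}\otimes u$, and $\pi:D\otimes V\to V$ by setting
$t=0$. Since $(p-1)!=-1$, we have
\begin{equation}\label{eq:rankone}
  T\otimes v=\iota v\pi,\qquad
  \pi(\partial^k\otimes1)\iota=
  \begin{cases}-1&\text{if }k=p-1,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The corner of a geometric series} Let $z$ be a central
indeterminate. For $h\in zC[z]\otimes\Lambda$, consider the power series
\[
Z(h)=(1-h(d)v)^{-1}h(d)=\sum_{k\ge0}(h(d)v)^kh(d)\in(C\otimes B^\sharp)[[z]].
\]
Note that $\Psi h$, computed over $C[z]$, again lies in
$zC[z]\otimes\Lambda$. We apply $\psi$ to power series coefficient by
coefficient. The next lemma is our linear counterpart of the
multiplicative co\"ordinate of~\cite{BR}.

\begin{lem}\label{lem:corner}
  We have $\pi\,\psi(Z(h))\,\iota=Z(\Psi h)$. Furthermore, if $Z(\Psi h)$
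  is a polynomial in $z$, then so is $Z(h)$.
\end{lem}
\begin{proof}
  Write $G=\psi(h(d))=h(\partial\otimes1,1\otimes d_1,\dots,1\otimes
  d_{m-2})$ and $\delta=1\otimes d_{m-1}$. Then $\delta$ commutes with $G$
  and $\delta^p=0$, so
  \[H:=(1-G\delta)^{-1}G=\sum_{j=0}^{p-1}G^{j+1}\delta^j\]
  is a polynomial in $z$. Comparing~\eqref{eq:rankone}
  with~\eqref{eq:Psi}, we find
  \[\pi H\iota=(\Psi h)(d).\]
  By~\eqref{eq:decomposition} we have
  $\psi(1-h(d)v)=1-G\delta-G\iota v\pi=(1-G\delta)(1-H\iota v\pi)$, whence
  \[\psi(Z(h))=(1-H\iota v\pi)^{-1}H=\sum_{k\ge0}(H\iota v\pi)^kH.\]
  Multiplying by $\pi$ on the left and by $\iota$ on the right gives the
  first claim. Separating the term $k=0$ gives
  \[\psi(Z(h))=H+H\iota v\,\bigl(1+Z(\Psi h)v\bigr)\,\pi H,\]
  and the second claim follows.
\end{proof}

\subsection{Contraction and branching} The two remaining lemmata are used
only for Theorem~\ref{thm:ideals}. Statements of this kind are known for
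these algebras~\cite{PSZ,Bar15}; we prove the versions that we need.

Let $\lambda>1$ be the root of $\lambda^{m-1}(\lambda-1)=p-1$. Give $d_i$
the \emph{weight} $\lambda^{i-1}$, and $v$ the weight $\lambda^{m-1}$. The
weight of a word is the sum of the weights of its letters.

\begin{lem}\label{lem:contracting}
  (1) For all $n,c\ge1$ there is $\ell$ such that $\psi^n(B^\ell)\subseteq
  M_{p^n}(B^c)$.

  (2) If $b\in B$ is non-zero, then for some $n$ the matrix $\psi^n(b)$
  has an entry which is a non-zero scalar.
\end{lem}
\begin{proof}
  If $w$ is a word of weight $W$, then the entry of $\psi(w)$ in row $t^i$
  and column $t^j$ is a linear combination of words of weight
  $(W+i-j)/\lambda$. Indeed this holds for the generators
  by~\eqref{eq:decomposition}, and it passes to products. Since
  $\sum_{k\ge1}(p-1)\lambda^{-k}=\lambda^{m-1}$, the entries of
  $\psi^n(w)$ are combinations of words whose weight differs from
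  $W/\lambda^n$ by less than $\lambda^{m-1}$. This proves~(1).

  It also shows that, for $n$ large, the entries of $\psi^n(b)$ are
  combinations of words of weight less than $\lambda^{m-1}+1$. Such a word
  either is $v$ or does not contain $v$. Some entry is non-zero; write it
  $f(d)+\kappa v$, with $f\in\Lambda$ and $\kappa\in K$. If $\kappa\ne0$,
  then the upper left entry of its decomposition is
  $f(0,d_1,\dots,d_{m-2})+\kappa d_{m-1}\neq0$. In all cases we reach a
  non-zero entry of the form $f'(d)$. The matrix $\psi^{m-1}(f'(d))$ is
  non-zero, and all its entries are scalars.
\end{proof}

\begin{lem}\label{lem:branching}
  There is $k\ge1$ such that $M_{p^n}(B^{k^n})\subseteq\psi^n(B)$ for all
  $n\ge1$.
\end{lem}
\begin{proof}
  We have $\psi(\ad(d_1)^{p-1}v)=-1\otimes v$, so $\psi(B)$ contains the
  elements
  \begin{equation}\label{eq:lifts}
    1\otimes d_1,\quad\dots,\quad1\otimes d_{m-2},\quad
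    1\otimes d_{m-1}+T\otimes v,\quad1\otimes v.
  \end{equation}
  Since $T^2=0$, it follows that $J=\{b\in B:T\otimes b\in\psi(B)\}$ is an
  ideal of $B$. The operators $\partial^iT\partial^j$ span $\End(D)$, and
  $\partial\otimes1\in\psi(B)$; so $M_p(J)\subseteq\psi(B)$. We claim that
  $B/J$ is nilpotent.

  Suppose first that $p=2$. Then $\psi(v^2)=T\otimes[d_{m-1},v]$, so
  $v^4=0$; and $\psi([d_{i+1},v])=T\otimes[d_i,v]$ for $i\le m-2$.
  Therefore $B/J$ is generated by finitely many commuting nilpotent
  elements.

  Suppose next that $p$ is odd, and let $I$ be the ideal generated by $v$.
  We have $\psi(\ad(d_1)^{p-2}v)=-t\otimes v$. Multiplying by the
  elements~\eqref{eq:lifts}, we find for every $b\in I$ an element of
  $\psi(B)$ that lies in $t\otimes b+t^2K[t]\otimes B^\sharp$. A product
  of $p-1$ such elements equals $T\otimes b_1\cdots b_{p-1}$, so
  $I^{p-1}\subseteq J$. The claim follows, because $B/I$ is generated by
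  the commuting nilpotent elements $d_i$.

  We thus have $M_p(B^k)\subseteq\psi(B)$ for some $k$. Taking powers
  gives $M_p(B^{kj})\subseteq\psi(B^j)$ for all $j$, and we conclude by
  induction on $n$.
\end{proof}

\section{Proofs}\label{sec:proofs}
We first establish the criterion for invertibility. We then exhibit orbits
of $\Psi$ that avoid $0$, by hand for $m=2$ and by
Theorem~\ref{thm:BS} in general.

\subsection{Units}
\begin{proof}[Proof of Theorem~\ref{thm:units}]
  Set $\tilde g=z\,g(zx_1,\dots,zx_{m-1})$. By Lemma~\ref{lem:graded},
  multiplying words of length $\ell$ by $z^\ell$ defines a homomorphism
  $C\otimes B^\sharp\to(C\otimes B^\sharp)[z]$. It sends $1-g(d)v$ to
  $1-\tilde g(d)v$, and setting $z=1$ is a left inverse to it. Therefore
  $1-g(d)v$ is invertible if and only if the power series $(1-\tilde
  g(d)v)^{-1}$ is a polynomial. This series equals $1+Z(\tilde g)v$, and
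  $Z(\tilde g)$ is its product with $\tilde g(d)$. Hence
  \begin{equation}\label{eq:polynomial}
    1-g(d)v\text{ is invertible}\iff Z(\tilde g)\text{ is a polynomial in }z.
  \end{equation}

  Next, it follows from~\eqref{eq:Psi} that $\Psi$ sends
  $z^ag(z^{b_1}x_1,\dots,z^{b_{m-1}}x_{m-1})$ to
  \[
  z^{a+(p-1)b_1}(\Psi g)(z^{b_2}x_1,\dots,z^{b_{m-1}}x_{m-2},z^ax_{m-1}).
  \]
  By induction, the coefficient of each monomial of $\Lambda$ in
  $\Psi^n\tilde g$ is its coefficient in $\Psi^ng$, multiplied by a power
  of $z$ with exponent at least $n+1$. In particular, $\Psi^n\tilde g=0$
  if and only if $\Psi^ng=0$.

  If $\Psi^ng=0$, then $Z(\Psi^n\tilde g)=0$, and $n$ applications of
  Lemma~\ref{lem:corner} show that $Z(\tilde g)$ is a polynomial.

  Conversely, assume that $Z(\tilde g)$ is a polynomial of degree at most
  $n$. By Lemma~\ref{lem:corner}, so is $Z(\Psi^n\tilde g)$. Since the
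  latter is divisible by $z^{n+1}$, it vanishes, and therefore
  $(\Psi^n\tilde g)(d)=0$. The monomials in $d_1,\dots,d_{m-1}$ with
  exponents less than $p$ are linearly independent, so $\Psi^n\tilde g=0$.
  We conclude by~\eqref{eq:polynomial}.
\end{proof}

\subsection{Two generators}
\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
  Write $d=d_1$ and $x=x_1$, and let $Y\in B$ be the image of the given
  element. It suffices to show that $1-Y$ is not invertible in $B^\sharp$.

  Suppose that $p=2$. In $C=M_3(K)$, consider
  \[a=E_{12}+E_{21},\qquad b=E_{13}+E_{31},\qquad c=E_{23}+E_{32}.\]
  They satisfy $[a,b]=c$, $[b,c]=a$ and $[c,a]=b$.
  By~\eqref{eq:fibonacci}, the orbit of $a+bx$ under $\Psi$ is periodic,
  of period $3$. By Theorem~\ref{thm:units}, the matrix
  \[
  1-av-bdv=\begin{pmatrix}1&-v&-dv\\-v&1&0\\-dv&0&1\end{pmatrix}
  \]
  is not invertible. Row and column operations bring it to diagonal form,
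  with entries $1-v^2-(dv)^2=1-Y$, $1$ and $1$.

  Suppose that $p\ge5$, and consider $g=\alpha x+\beta x^{p-2}$ with
  $\alpha,\beta\in K$. A term of $g^{j+1}$ with $s$ factors $\beta
  x^{p-2}$ has degree $j+1+s(p-3)$. This equals $p-1$ only if
  $(s,j)=(0,p-2)$ or $(s,j)=(1,1)$, so
  \[\Psi(\alpha x+\beta x^{p-2})=-2\alpha\beta\,x-\alpha^{p-1}x^{p-2}.\]
  Starting from $\alpha=\beta=1$, both coefficients remain non-zero
  forever. If $p=3$, then $x+x^{p-2}=2x$ and $\Psi(\alpha
  x)=-\alpha^2x$, with the same conclusion. In both cases
  Theorem~\ref{thm:units} applies with $C=K$.
\end{proof}

\subsection{Any number of generators} We look for $g$ whose coefficients
are scalar multiples of basis elements of a twisted group algebra. Such
elements are preserved by $\Psi$, and the scalars evolve according to the
following map.

Set $\mathcal I=\{0,\dots,p-1\}^{m-1}$. For $I\in\mathcal I$, write $x^I$
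for the corresponding monomial in $\Lambda$, and $\hat I=(I,1)\in\N^m$.
Define a linear map $M$ of $\Z^m$ by
\[M(a_1,\dots,a_m)=\bigl((p-1)a_m,\;a_1,\dots,a_{m-2},\;a_{m-1}+a_m\bigr).\]
Its determinant is $\pm(p-1)$. Consider the affine space with
co\"ordinates $q=(q_{ij})_{1\le i,j\le m}$ and $c=(c_I)_{I\in\mathcal I}$,
and its self-map $\Theta(q,c)=(q',c')$ given by
\begin{align}
  q'_{ij}&=\prod_{k,l}q_{kl}^{M_{ki}M_{lj}},\label{eq:q'}\\
  c'_{(J,j)}&=-\sum_{I_0+\dots+I_j=(p-1,J)}c_{I_0}\cdots c_{I_j}
  \prod_{0\le s<s'\le j}\chi_q(\hat I_s,\hat I_{s'});\label{eq:c'}
\end{align}
here $J\in\{0,\dots,p-1\}^{m-2}$ and $0\le j\le p-1$, and the sum is over
ordered tuples of elements of $\mathcal I$. The map $\Theta$ is
polynomial, with coefficients in $\F_p$. Formula~\eqref{eq:q'} says that
$\chi_{q'}(a,b)=\chi_q(Ma,Mb)$.

\begin{lem}\label{lem:conjugate}
  Let $q_{ij}\ne0$ and $c_I$ belong to a finite field $F$ of
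  characteristic $p$, and set
  \[g_{q,c}=\sum_{I\in\mathcal I}c_Ie^{\hat I}x^I,\]
  with coefficients in $C_q$. If $\Theta^n(q,c)=(q^{(n)},c^{(n)})$, then
  \[\Psi^ng_{q,c}=\sum_{I\in\mathcal I}c^{(n)}_Ie^{M^n\hat I}x^I.\]
\end{lem}
\begin{proof}
  By~\eqref{eq:Psi}, the coefficient of $x^{(J,j)}$ in $\Psi g_{q,c}$ is
  \[
  -\sum_{I_0+\dots+I_j=(p-1,J)}c_{I_0}\cdots c_{I_j}\,
  e^{\hat I_0}\cdots e^{\hat I_j}=c'_{(J,j)}\,e^{(p-1,J,j+1)},
  \]
  and $(p-1,J,j+1)=M(J,j,1)$. Therefore $\Psi g_{q,c}$ is the image of
  $g_{q',c'}$ under the map $C_{q'}\to C_q$ given by $e^a\mapsto e^{Ma}$.
  This map is a homomorphism by~\eqref{eq:q'}, so it commutes with $\Psi$,
  and the lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:dominant}
  The map $\Theta$ is dominant.
\end{lem}
\begin{proof}
  Since $q'$ does not depend on $c$, the Jacobian matrix of $\Theta$ is
  block triangular. The map $q\mapsto q'$ is monomial, and its matrix of
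  exponents is the transpose of $M\otimes M$. The first block therefore
  has determinant
  \[(\det M)^{2m}\prod_{i,j}q'_{ij}/q_{ij},\]
  which is non-zero because $p$ does not divide $\det M$.

  We evaluate the second block, keeping $q$ indeterminate, at the point
  where $c_E=1$ for $E=(1,0,\dots,0)$ and all other $c_I$ vanish. A term
  of~\eqref{eq:c'} contributes to $\partial c'_{(J,j)}/\partial c_I$ at
  this point only if, apart from the factor being differentiated, all its
  factors are $c_E$. This forces $I=(p-1-j,J)$. The map
  $(J,j)\mapsto(p-1-j,J)$ is a permutation of $\mathcal I$, so the block
  has at most one non-zero entry in each row and column. Summing over the
  position $s$ of the differentiated factor, we find that this entry is
  \[
  -\chi_q(\hat E,\hat E)^{\binom j2}\sum_{s=0}^j
  \chi_q(\hat E,\hat I)^s\,\chi_q(\hat I,\hat E)^{j-s}.
  \]
  If $I=E$, then $j=p-2$, and the sum is $p-1$ times a monomial. If $I\ne
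  E$, then $\hat I$ and $\hat E$ are not proportional, since both have
  last co\"ordinate $1$. The monomials $\chi_q(\hat E,\hat I)$ and
  $\chi_q(\hat I,\hat E)$ are then distinct, so the sum consists of $j+1$
  distinct monomials. In both cases the entry is a non-zero polynomial in
  $q$.
\end{proof}

Note that the twist by $q$ is needed here: for $q_{ij}=1$, the entries
with $j=p-1$ would be equal to $-p=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:dominant} and Theorem~\ref{thm:BS}, the map $\Theta$
  has a quasi-fixed point $(q,c)$ all of whose co\"ordinates are non-zero.
  They lie in a finite field $F$. The iterates $\Theta^n(q,c)$ are images
  of $(q,c)$ under powers of $\Fr$, so their co\"ordinates are non-zero
  too. By Lemma~\ref{lem:conjugate}, we have $\Psi^ng_{q,c}\ne0$ for all
  $n$.

  The regular representation embeds the finite $\F_p$-algebra $C_q$ in
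  $M_N(\F_p)\subseteq M_N(K)$ for some $N$. We obtain $g\in
  M_N(K)\otimes\Lambda$ whose orbit under $\Psi$ avoids $0$. The matrix
  $X=g(d)v$ belongs to $M_N(B)$, and by Theorem~\ref{thm:units} the matrix
  $1-X$ is not invertible in $M_N(B^\sharp)$. Hence $M_N(B)$ is not
  radical. By~\S\ref{ss:radical}, neither is $B$, nor is $A$, and so
  neither of them is nil.
\end{proof}

\subsection{Ideal structure}
\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
  Let $P$ be an ideal of $B$ containing an element $b\ne0$. By
  Lemma~\ref{lem:contracting}(2), some matrix $\psi^n(b)$ has a non-zero
  scalar $\kappa$ as its $(i,j)$ entry. Set $c=k^n$, with $k$ as in
  Lemma~\ref{lem:branching}. For all $b',b''\in B^c$ and all indices
  $i',j'$, the set $\psi^n(P)$ then contains
  \[
  (E_{i'i}\otimes b')\,\psi^n(b)\,(E_{jj'}\otimes b'')
  =\kappa\,E_{i'j'}\otimes b'b''.
  \]
  Thus $\psi^n(P)\supseteq M_{p^n}(B^{2c})$. Since $\psi^n$ is injective,
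  Lemma~\ref{lem:contracting}(1) shows that $P$ contains a power of $B$.

  All proper quotients of $B$ are therefore nilpotent, and none of them is
  primitive. By Theorem~\ref{thm:main}, the algebra $B$ has a primitive
  quotient, which must be $B$ itself.

  Finally, let $\mathfrak m$ be the ideal of $R$ generated by the $t_i$
  with $i\le0$; it is nilpotent. An element of the kernel of $A\to B$ maps
  $R$ into $\mathfrak m$ and commutes with these $t_i$, so it maps
  $\mathfrak m^\ell$ into $\mathfrak m^{\ell+1}$. The kernel is thus a
  nilpotent ideal with primitive quotient, and so is the Jacobson radical
  of $A$.
\end{proof}

\end{document}
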